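\documentclass[reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\usepackage{amssymb}

\begin{document}

\title{The encomplexed writhe and Castelnuovo's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be the encomplexed writhe of a non-planar real algebraic link of
degree $d$ and genus $g$ in $\R P^3$. If some real plane meets the link
in $2k$ non-real points, then
$|w|+g\le\frac12(d-1)(d-2)-k(k-1)$, and this is sharp for all $d$ and $k$.
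For links of degree $2m$ in $\R^3$ or $S^3$ it gives
$|w|+g\le(m-1)^2$, a strengthening of Castelnuovo's bound on the genus.
In particular, the largest encomplexed writhe of a rational knot of degree
$2m$ in either space is $(m-1)^2$. This answers a question of D'Mello
and Gaba.

The same method shows that two links in $\R^3$ of degrees $2m$ and $2n$
have linking number at most $mn$.
\end{abstract}

\maketitle

\section{Introduction}

A generic plane projection of a nonsingular space curve of degree $d$ and
genus $g$ has
\begin{equation}\label{eqh}
h=\tfrac12(d-1)(d-2)-g
\end{equation}
double points. If the curve is real, each real double point carries a
sign, whether it is a crossing or an isolated point. Viro \cite{V} showed
that the sum $w$ of these signs, the \emph{encomplexed writhe}, does not
depend on the projection. Clearly $|w|\le h$.

Ekholm \cite{E} explained this independence. The complexified real lines
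through the center of projection sweep out a $4$-chain with boundary
$2\R P^3$, the \emph{complex shade}. The number $w$ is a self-linking
number of the real curve, corrected by the intersection number of the
complex curve with the shade. So $w$ is defined without a center, and the
lines through a point serve only to compute it. Ekholm's construction
also defines $w$ for links in $S^3$.

Our aim is to estimate $w$. Any two lines through a point meet, and
there is one other kind of maximal family with this property, the lines in
a plane. We attach to the link a Hermitian form of rank $h$, again defined
without a center, for which intersecting secants are orthogonal. Evaluated
on the secants through a point, that is, on those which lie in the shade,
the form is seen to have signature $\pm w$. Evaluated on non-real secants
in a real plane, it is seen to have a large isotropic subspace. The
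comparison gives the inequality in the abstract, see \S\ref{secplane}.

\subsection{Links in affine space and in the sphere}
In $\R P^3$ the extremal problem for the writhe is well understood.
Bj\"orklund \cite{B} constructed rational knots with every writhe allowed
by $|w|\le h$ and parity. Mikhalkin and Orevkov \cite{MO1,MO2} classified
the links with $|w|=h$. They showed that every real plane meets such a link
in at least $d-2$ real points. Hence, in degree $d\ge4$, these links lie
neither in $\R^3$ nor, after stereographic projection, in $S^3$.

Much less was known in these two spaces. D'Mello \cite{D} classified
rational knots of low degree in $S^3$. D'Mello and Gaba \cite{DG}
considered the rational knots of degree $2m$ in $\R^3$ which are obtained
by gluing $m$ ellipses. They found the sharp bound for the writhe of these
knots, which is $(m-1)^2$, and asked whether it holds for all rational
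knots in $\R^3$. As they point out, it followed from the work of Mikhalkin
and Orevkov only that the writhe is strictly less than
$h=(2m-1)(m-1)$, which is about twice as large. Theorem~\ref{thmaffine}
answers their question affirmatively, and does so for links of every genus.

\subsection{Sources of the method}
That the encomplexed writhe is a signature was discovered by Agostini and
Kummer \cite{AK}, who used theta characteristics and Ulrich sheaves on
secant varieties. Proposition~\ref{prpsig} is a Hermitian version of their
result. It uses the line bundles which appear in Vinnikov's work on
self-adjoint determinantal representations \cite{Vi}. We need this version
because it covers all orientations, and because these line bundles, unlike
theta characteristics, can be chosen generically. Bounding a signed count
of real solutions by means of an isotropic subspace is a classical device,
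see \cite{P,K}. The contribution of the present paper is the isotropic
subspace given by a plane section, together with the determination of its
dimension in Lemma~\ref{lmaind}.

\section{Statements of main results}

In this section we fix terminology and state the theorems.

\subsection{Links and their writhe}\label{secdef}
A \emph{link} is a nonsingular real algebraic curve $X$ in $P^3$ whose set
of complex points $\C X$ is connected, together with an orientation of its
set of real points $\R X$. It is \emph{non-planar} if $\C X$ lies in no
plane. It is a \emph{link in $\R^3$} if $\R X$ is disjoint from some real
plane. A \emph{link in $S^3$} is defined in the same way, with $P^3$
replaced by the quadric
$$
Q=\{x_0^2=x_1^2+x_2^2+x_3^2+x_4^2\}\subset P^4 .
$$
Links in $\R^3$ and in $S^3$ have even degree.

Let $n$ be a nowhere zero normal vector field along $\R X$. Let $\R X_n$ be
$\R X$ shifted along $n$, and let $\C X_n$ be $\C X$ shifted along an
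extension of $in$. For a real point $c$, let $\Gamma_c$ be the shade of
$c$. In $P^3$ it is the union of the complexified real lines through $c$.
In $Q$ it is the union of the complexified great circles through $c$. It is
oriented so that its boundary is twice the real part of the ambient space.
Following \cite{E}, put
\begin{equation}\label{eqw}
w(X)=\lk(\R X,\R X_n)+\tfrac12\,\Gamma_c\bullet\C X_n .
\end{equation}
This number is independent of $c$ and $n$ \cite[Theorem 2.8]{E}.

For a link in $P^3$, call $c$ \emph{generic} if projection from $c$ maps
$\C X$ birationally onto a curve with only ordinary double points. A real
double point is either a \emph{crossing}, with two real preimages, or
\emph{solitary}, with two conjugate preimages. We shall use the following
result \cite[Theorem 2.11 and \S 6.5]{E}. The number $w(X)$ is the sum of
Viro's local writhes at the real double points. At a crossing the local
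writhe is the usual sign. At a solitary point it is the local intersection
number of $\Gamma_c$ and $\C X$ at either preimage.

Here crossings of different components $K_i$, $K_j$ of $\R X$ are counted,
and they contribute $2\lk(K_i,K_j)$. The invariant of \cite{E} omits these
terms. It is the mean of $w(X)$ over all orientations, so the upper bounds
below hold for it too.

\subsection{Plane sections}\label{secplane}

\begin{thm}\label{thmplane}
Let $X$ be a non-planar link in $P^3$ of degree $d$ and genus $g$. Assume
that some real plane meets $\C X$ in at least $2k$ non-real points, counted
with multiplicity. Then
\begin{equation}\label{eqmain}
|w(X)|+g\le\tfrac12(d-1)(d-2)-k(k-1).
\end{equation}
For every $d\ge3$ and $1\le k\le\frac12d$ there is such a link for which
equality holds.
\end{thm}
\noindent
The inequality is proved in \S\ref{pfplane}, and its sharpness in
\S\ref{exhyp}. Solving it for $k$ gives the following.

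\begin{cor}
Every real plane meets a non-planar link $X$ in at least
$$
d-1-\sqrt{1+4(h-|w(X)|)}
$$
real points, counted with multiplicity.
\end{cor}
\noindent
The case $|w(X)|=h$ is the result of Mikhalkin and Orevkov quoted above.

\subsection{Affine and spherical links}

\begin{thm}\label{thmaffine}
Let $X$ be a non-planar link in $\R^3$, or any link in $S^3$, of degree
$2m$ and genus $g$. Then
\begin{equation}\label{eqaff}
|w(X)|+g\le(m-1)^2 .
\end{equation}
For every $m\ge2$ and $0\le g\le m-1$, equality holds for some link in
$\R^3$ and for some link in $S^3$.
\end{thm}
\noindent
The inequality is proved in \S\ref{pfaffine}, and its sharpness in
\S\ref{excircles}.

A planar rational link in $\R^3$ is a conic and has $w=0$. So
\emph{the maximum of $|w|$ over rational knots of degree $2m$, in $\R^3$ or
in $S^3$, is $(m-1)^2$}. The trefoil of degree $6$ with $w=4$ in
\cite[\S 8.4]{E} attains it.

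\begin{rmk}
Without the term $|w(X)|$, inequality \eqref{eqaff} is Castelnuovo's bound
for space curves of degree $2m$. We do not determine for which $g$ with
$m\le g<(m-1)^2$ equality occurs, and we do not classify the extremal
links.
\end{rmk}

\subsection{Linking numbers}

\begin{thm}\label{thmlink}
Let $X$ and $Y$ be links in $P^3$ of degrees $d$ and $e$ with disjoint real
parts. Assume that some real plane meets $\C X$ in at least $2k$, and
$\C Y$ in at least $2l$, non-real points, counted with multiplicity. Then
$$
|\lk(\R X,\R Y)|\le\tfrac12de-kl .
$$
In particular, two links of degrees $2m$ and $2n$ which lie in the same
affine space $\R^3$ have $|\lk|\le mn$.
\end{thm}
\noindent
Theorem~\ref{thmlink} is proved in \S\ref{pflink}. B\'ezout's theorem
gives only $|\lk|\le2mn$.

\section{The Hermitian form of a link}

In this section we construct a Hermitian form with signature $\pm w(X)$.
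Throughout, $X$ is a link in $P^3$, line bundles and divisors are taken on
$\C X$, and $L=\OO_X(1)$. The embedding is given by a section $v$ of
$L\otimes\C^4$. We write $v$ as a vector-valued function, using local
trivializations of $L$ which are compatible with conjugation. A
\emph{pair} is a set of two distinct points of $\C X$.

\subsection{The local writhe as a determinant}
For a pair $P=\{s,t\}$ put
$$
G(P)=\det\bigl(v(s),v(t),v'(s),v'(t)\bigr),
$$
where the primes denote derivatives in local parameters. Then $G(P)\ne0$ if
and only if the tangent lines at $s$ and $t$ are skew. This holds if $P$ is
the preimage of a double point of a generic projection.

Suppose that $\bar P=P$. If $s$ and $t$ are real, we use real parameters
which increase along the orientation. If $t=\bar s$, we use conjugate
parameters. In both cases $G(P)$ is real and its sign is independent of the
choices.

\begin{lma}\label{lmasign}
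There is a universal sign $\epsilon=\pm1$ such that the local writhe at
every real double point, with preimage $P$, equals $\epsilon\sgn G(P)$.
\end{lma}

\begin{proof}
At a crossing, the local writhe is determined by $s$, $t$ and the oriented
tangent lines at these points. At a solitary point, it is the intersection
number at $s$ of $\Gamma_c$ with the tangent line. This intersection stays
transverse as $c$ moves along the real line through $s$ and $\bar s$, so
the number does not depend on $c$. In both cases a matrix in
$\mathrm{GL}_4(\R)$ multiplies the local writhe by the sign of its
determinant.

The four vectors in $G(P)$ form a basis of $\C^4$. Two such bases of the
same kind differ by a real matrix, whose determinant is the ratio of the
two values of $G$. Hence the local writhe is $\epsilon_1\sgn G$ at all
crossings and $\epsilon_2\sgn G$ at all solitary points, for universal
signs $\epsilon_1,\epsilon_2$.

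For the twisted cubic $v(t)=(1,t,t^2,t^3)$ we have $G=-(s-t)^4$, which is
negative for real pairs and for conjugate pairs. A generic projection has
one double point, and both kinds occur. Since \eqref{eqw} is independent of
$c$, we get $\epsilon_1=\epsilon_2$.
\end{proof}

\subsection{Line bundles adapted to the orientation}

\begin{lma}\label{lmadense}
There is a real meromorphic $1$-form $\omega$ on $X$ which has no zeros or
poles on $\R X$ and is positive on its orientation. The classes of the
divisors $E$ with $E+\bar E=\dv\omega$ are Zariski dense in $\Pic^{g-1}$.
\end{lma}

\begin{proof}
Remove two conjugate non-real points from $X$. The result is a real affine
curve which contains the compact set $\R X$. By the Stone--Weierstrass
theorem, its real regular $1$-forms are uniformly dense among the
continuous $1$-forms on $\R X$. This gives $\omega$. Its divisor is
invariant under conjugation and has no real points, so it equals
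$E_0+\bar E_0$ for some $E_0$ of degree $g-1$.

Every divisor $E=E_0+\sum_{i=1}^g(q_i-\bar q_i)$ has the same property. The
map $(\C X)^{2g}\to\Pic^{g-1}$ which takes $(q_i,q_i')$ to
$E_0+\sum(q_i-q_i')$ is surjective. The subset $\{q_i'=\bar q_i\}$ is
totally real of real dimension $2g$, hence Zariski dense in $(\C X)^{2g}$.
So its image is Zariski dense.
\end{proof}

Fix $\omega$. We call $\theta=\OO(E)$ \emph{adapted} if
$E+\bar E=\dv\omega$ and $H^0(\theta)=0$. Then also $H^1(\theta)=0$. By
Lemma~\ref{lmadense}, every non-empty Zariski open subset of $\Pic^{g-1}$
contains an adapted bundle.

Let $\theta$ be adapted and put $\bar\theta=\OO(\bar E)$. Sections of these
bundles are meromorphic functions, and multiplication by $\omega$
identifies $\theta\otimes\bar\theta$ with the canonical bundle. The points
in the supports of $E$ and $\bar E$ are called \emph{exceptional}. They are
not real.

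Let $\Delta\subset\C X\times\C X$ be the diagonal. There is an exact
sequence
$$
0\to\theta\boxtimes\bar\theta\to(\theta\boxtimes\bar\theta)(\Delta)
\to\OO_\Delta\to0 ,
$$
and the first term has no cohomology by the K\"unneth formula. So the
middle term has a unique section $S$ which maps to $1$, the Szeg\H{o}
kernel. Near a non-exceptional point of $\Delta$,
\begin{equation}\label{eqS}
S(p,q)=\frac1{\tau(p)-\tau(q)}+O(1),\qquad d\tau=\omega .
\end{equation}
By uniqueness,
\begin{equation}\label{eqSbar}
\overline{S(\bar q,\bar p)}=-S(p,q).
\end{equation}

\subsection{The space of the form}
Put $A=\theta\otimes L$ and $\bar A=\bar\theta\otimes L$. Let $W$ be the
space of symmetric sections of $A\boxtimes A$ which vanish on $\Delta$.
Evaluation at a pair $P$ gives a functional $\lambda_P\in W^*$, defined up
to a non-zero factor.

\begin{lma}\label{lmadim}
The dimension of $W$ is $h$.
\end{lma}

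\begin{proof}
Since $H^1(A\otimes L^{-1})=0$, the sheaf $A$ on $P^3$ is $0$-regular.
Hence it has a presentation
$$
\OO(-1)^N\to H^0(A)\otimes\OO\to A\to0,
$$
see \cite[\S 1.8]{L}. Restricting to $X$, we see that the kernel $M$ of
$H^0(A)\otimes\OO_X\to A$ is a quotient of $(L^{-1})^N$. So
$H^1(M\otimes A)$ is a quotient of $H^1(\theta)^N=0$. Therefore the
multiplication $\operatorname{Sym}^2H^0(A)\to H^0(A^2)$ is onto. Its kernel
is $W$. By Riemann--Roch, $h^0(A)=d$ and $h^0(A^2)=2d+g-1$. Thus
$\dim W=\frac12d(d+1)-(2d+g-1)=h$.
\end{proof}

\subsection{The form and its signature}
Define
\begin{equation}\label{eqF}
F(p_1,p_2;q_1,q_2)=
\det\bigl(v(p_1),v(p_2),v(q_1),v(q_2)\bigr)\,
\det\bigl(S(p_i,q_j)\bigr)_{i,j=1,2}.
\end{equation}
The second factor has at most simple poles along the divisors $p_i=q_j$,
and the first factor vanishes there. So $F$ is a holomorphic section of
$A\boxtimes A\boxtimes\bar A\boxtimes\bar A$. It is symmetric in $p_1,p_2$
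and in $q_1,q_2$, and it vanishes where $p_1=p_2$ or $q_1=q_2$. Hence, if
$\psi_1,\dots,\psi_h$ is a basis of $W$, there are constants $c_{ab}$ with
$$
F(P;\bar P')=\sum_{a,b}c_{ab}\,\psi_a(P)\,\overline{\psi_b(P')} .
$$
By \eqref{eqSbar} and the reality of $v$, interchanging $P$ and $P'$
conjugates the left-hand side. So the matrix $(c_{ab})$ is Hermitian. It
defines a Hermitian form $B$ on $W^*$ with
$B(\lambda_P,\lambda_{P'})=F(P;\bar P')$.

\begin{lma}\label{lmaB}
Let $P$ and $P'$ be pairs.
\begin{itemize}
\item[(a)] If $P$ and $\bar P'$ are disjoint and lie in a common plane,
then $B(\lambda_P,\lambda_{P'})=0$.
\item[(b)] If $P$ contains no exceptional point, then
$B(\lambda_P,\lambda_{\bar P})=G(P)$, where $G$ is computed with parameters
$\tau$ such that $d\tau=\omega$.
\end{itemize}
\end{lma}

\begin{proof}
In (a), the first factor of \eqref{eqF} vanishes and the second has no
pole. For (b), let $q_i\to p_i$ and put $\delta_i=\tau(q_i)-\tau(p_i)$. The
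first factor is $\delta_1\delta_2(G(P)+o(1))$. By \eqref{eqS}, the second
is $(1+o(1))/\delta_1\delta_2$.
\end{proof}

If $\bar P=P$, the parameters in (b) are of the kind required in
Lemma~\ref{lmasign}, because $\omega$ is real and positive on $\R X$.

\begin{prp}\label{prpsig}
For every adapted $\theta$, the form $B$ is non-degenerate and has
signature $\epsilon\,w(X)$.
\end{prp}

\begin{proof}
Choose a generic real center $c$ which lies on no secant through an
exceptional point. Let $P_1,\dots,P_h$ be the preimages of the double
points. These pairs are disjoint, conjugation permutes them, and any two of
them are coplanar since their secants meet at $c$. By Lemma~\ref{lmaB},
$B(\lambda_{P_a},\lambda_{P_b})$ is non-zero exactly when $P_b=\bar P_a$.
So the Gram matrix of the $\lambda_{P_a}$ is non-degenerate, and by
Lemma~\ref{lmadim} they form a basis of $W^*$.

Two conjugate non-real double points give a hyperbolic plane. A real double
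point gives a line on which $B$ has the sign of $G(P_a)$. By
Lemma~\ref{lmasign}, the signature is $\epsilon$ times the sum of the local
writhes.
\end{proof}

\section{Planes and isotropic subspaces}

In this section the inequalities \eqref{eqmain} and \eqref{eqaff} are
proved.

\subsection{Independence of the secants in a plane}
We use the following theorem of Raynaud \cite[\S 1]{R}. \emph{If
$\mathcal E$ is a semistable bundle of rank $2$ and degree $0$ on a
nonsingular complex projective curve, then
$H^0(\mathcal E\otimes\theta)=H^1(\mathcal E\otimes\theta)=0$ for all
$\theta$ in a non-empty Zariski open subset of $\Pic^{g-1}$.} It is not
needed for rational curves.

\begin{lma}\label{lmaind}
Let $X$ and $k\ge2$ be as in Theorem~\ref{thmplane}. There are a real plane
$H$, points $p_1,\dots,p_k\in H\cap\C X$ and an adapted bundle $\theta$
such that
\begin{itemize}
\item[(a)] the $2k$ points $p_i$, $\bar p_i$ are distinct, and
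\item[(b)] the $\binom k2$ functionals $\lambda_{\{p_i,p_j\}}$, $i<j$, are
linearly independent.
\end{itemize}
\end{lma}

\begin{proof}
Non-real intersection points persist when a real plane is moved slightly.
So we may take $H$ transverse to $\C X$ and choose the $p_i$ as in (a). Put
$D=p_1+\dots+p_k$, and note that $2k\le d$. For (b) it suffices to find,
for each $i<j$, an element $\Psi\in W$ which is non-zero at $\{p_i,p_j\}$
and zero at all other pairs in $D$. There are two cases.

\smallskip
\emph{Case 1: there is a non-constant map $f\colon\C X\to\C P^1$ of degree
at most $d-k$.}

The points $p_i$ depend holomorphically on the plane, and any two points
near $p_i$ and $p_j$ lie in a plane near $H$. So $f(p_i)=f(p_j)$ does not
hold for all complex planes near $H$, and hence not on any open set of real
ones. After moving $H$, we may assume that the values $f(p_i)$ are
distinct.

Let $N=f^*\OO(1)$, and let $a,b$ be the sections of $N$ which define $f$.
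The bundle $L\otimes N^{-1}(-D)$ has non-negative degree. We can therefore
choose an adapted $\theta$ with $H^1(A\otimes N^{-1}(-D))=0$. Then sections
of $A\otimes N^{-1}$ take arbitrary values on $D$. Choose sections $\alpha$
and $\beta$ such that, among the points of $D$, $\alpha$ is non-zero only
at $p_i$ and $\beta$ only at $p_j$. Then
$$
\Psi(s,t)=\bigl(a(s)b(t)-b(s)a(t)\bigr)
\bigl(\alpha(s)\beta(t)-\beta(s)\alpha(t)\bigr)
$$
has the required properties.

\smallskip
\emph{Case 2: there is no such map.}

Fix $i$ and write $p=p_i$. Let $V$ be the quotient of $\C^4$ by the line
through $v(p)$. Since $X$ is embedded, the image of $v$ is a nowhere zero
section $u$ of $L(-p)\otimes V$. It describes the projection of $X$ from
$p$. Define the bundle $T$, of rank $2$ and degree $d-1$, by
$$
0\to L^{-1}(p)\xrightarrow{\ u\ }V\otimes\OO\to T\to0 .
$$

A quotient line bundle $N$ of $T$ is generated by global sections. If it
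had degree $0$ it would be trivial, and the map $V\otimes\OO\to N$ would be
a non-zero linear form which vanishes on $u$. This is impossible, since $X$
is non-planar. So two general sections of $N$ define a map to $\C P^1$ of
degree $\deg N>0$, and by assumption $\deg N>d-k$. Thus every line
subbundle of $T$ has degree less than $k-1$.

It follows that every line subbundle of $T(p-D)$ has negative degree. The
bundle $T(p-D)$ itself has degree $d+1-2k>0$. Choose a subsheaf
$\mathcal E\subset T(p-D)$ of rank $2$ and degree $0$. It is stable, and
the quotient has finite support. By Raynaud's theorem,
\begin{equation}\label{eqT}
H^1\bigl(T\otimes\theta(p-D)\bigr)=0
\end{equation}
for $\theta$ in a non-empty Zariski open set. Choose an adapted $\theta$
for which \eqref{eqT} holds for all $i$.

The plane $H$ gives a $2$-dimensional subspace $V_H\subset V$. It contains
$u(p_l)$ for $l\ne i$. It does not contain $u(p)$, because $H$ is
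transverse to $\C X$ at $p$. By \eqref{eqT}, there is a section $b$ of
$T\otimes\theta(p)$ such that $b(p_l)=0$ for all $l\ne j$, and $b(p_j)$
spans the image of $V_H$ in the fiber of $T$ at $p_j$. Let $\sigma$ be a
non-zero section of $\theta(p)$. It does not vanish at $p$, since
$H^0(\theta)=0$.

Now $\sigma u$ is a section of $A\otimes V$, and $u\wedge b$ is a
well-defined section of $A\otimes\Lambda^2V$. Identifying $\Lambda^3V$ with
$\C$, put
$$
\Psi_0(s,t)=(\sigma u)(s)\wedge(u\wedge b)(t),\qquad
\Psi(s,t)=\Psi_0(s,t)+\Psi_0(t,s).
$$
The section $\Psi_0$ of $A\boxtimes A$ vanishes on the diagonal, so
$\Psi\in W$. Let $s,t\in D$. If $t\ne p_j$ then $\Psi_0(s,t)=0$. The
element $(u\wedge b)(p_j)$ spans $\Lambda^2V_H$, so $\Psi_0(s,p_j)\ne0$ if
and only if $s=p$. Hence $\Psi$ has the required properties.
\end{proof}

\subsection{Proof of the inequality in Theorem~\ref{thmplane}}\label{pfplane}
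For $k\le1$ the inequality is $|w(X)|\le h$. Let $k\ge2$, and take $H$,
$p_i$ and $\theta$ from Lemma~\ref{lmaind}. If $P$ and $P'$ are pairs in
$\{p_1,\dots,p_k\}$, possibly equal, then $P$ and $\bar P'$ are disjoint
and lie in $H$. By Lemma~\ref{lmaB}(a), the functionals $\lambda_P$ span a
subspace on which $B$ vanishes identically. This subspace has dimension
$\binom k2$. A non-degenerate Hermitian form has at least as many positive
squares, and at least as many negative squares, as the dimension of any
such subspace. Proposition~\ref{prpsig} now gives
$$
|w(X)|\le h-2\binom k2,
$$
which is \eqref{eqmain}.\qed

\subsection{Stereographic projection}

\begin{lma}\label{lmastereo}
Let $X$ be a link in $S^3$ of degree $d$, and let $\pi$ be the projection
from a generic real point $p$ of $Q$. Then $\pi$ maps $X$ isomorphically
onto a link in $\R^3$ of degree $d$, which is non-planar if $d>2$. Moreover
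$|w(\pi X)|=|w(X)|$.
\end{lma}

\begin{proof}
If $p\in Q\setminus X$ lies on a secant or tangent line of $X$, that line
is contained in $Q$. Not all secants lie in $Q$, for then $X$ would span a
linear subspace of $Q$, and $Q$ contains no real line. So the secants and
tangents which lie in $Q$ sweep out at most a surface, and $\pi$ embeds $X$
for generic $p$. If $d>2$ then $X$ lies in at most one hyperplane, and we
choose $p$ outside it. Then $\pi X$ is non-planar.

Let $\Pi$ be the tangent hyperplane of $Q$ at $p$. The map $\pi$ is a
biholomorphism from $Q\setminus\Pi$ to $\C^3$ which commutes with
conjugation. We take the image of $-p$ as origin, and orient $\R P^3$ so
that $\pi$ preserves orientation on real points. The great circles through
$p$ go to the real lines through $0$. So $\pi$ identifies
$\Gamma_p\setminus\Pi$ with $\Gamma_0\cap\C^3$, as oriented chains.

The shade $\Gamma_p$ meets $\Pi$ only at $p$, which is not on $X$. The
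shade $\Gamma_0$ meets the plane at infinity only in real points. None of
these is on $\pi X$, whose points at infinity lie on a conic without real
points. Thus both terms of \eqref{eqw} are the same for $X$ and for
$\pi X$.
\end{proof}

\subsection{Proof of the inequality in Theorem~\ref{thmaffine}}\label{pfaffine}
For a non-planar link in $\R^3$, Theorem~\ref{thmplane} applies with
$d=2m$ and $k=m$. It gives
$$
|w(X)|+g\le(2m-1)(m-1)-m(m-1)=(m-1)^2 .
$$
For a link in $S^3$ with $m\ge2$, apply this to the link $\pi X$ of
Lemma~\ref{lmastereo}. If $m=1$ then $\pi X$ is a conic, and $w=g=0$.\qed

\section{Two links}

In this section the argument is repeated for the linking number, where it
is simpler.

\subsection{Proof of Theorem~\ref{thmlink}}\label{pflink}
After a small real projective motion of $Y$, the curves $\C X$ and $\C Y$
are disjoint. After a small motion of the plane $H$, it is transverse to
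both. Choose adapted bundles on $X$ and $Y$, with associated bundles $A_X$,
$A_Y$ and kernels $S_X$, $S_Y$. The space $W=H^0(A_X)\otimes H^0(A_Y)$ has
dimension $de$. For $p_1,q_1\in\C X$ and $p_2,q_2\in\C Y$, replace
\eqref{eqF} by
$$
F(p_1,p_2;q_1,q_2)=\det\bigl(v(p_1),v(p_2),v(q_1),v(q_2)\bigr)
\,S_X(p_1,q_1)\,S_Y(p_2,q_2).
$$
As before, $F$ is holomorphic and defines a Hermitian form $B$ on $W^*$.
Lemma~\ref{lmaB} holds, with the same proof, for pairs with one point on
each curve.

In a generic projection, the images of the two curves meet in $de$ points.
Conjugation preserves each curve, so the real ones among these points are
crossings. The proof of Proposition~\ref{prpsig} shows that $B$ is
non-degenerate with signature $2\epsilon\lk(\R X,\R Y)$.

Choose divisors $D_X\subset H\cap\C X$ and $D_Y\subset H\cap\C Y$ of $k$
and $l$ distinct points, each disjoint from its conjugate. The bundle
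$A_X(-D_X)$ is the twist of the adapted bundle by an effective divisor, so
it has no $H^1$. The same holds on $Y$. Hence the evaluations at the $kl$
points of $D_X\times D_Y$ are independent. By Lemma~\ref{lmaB}(a), $B$
vanishes on their span. Therefore $2|\lk(\R X,\R Y)|\le de-2kl$.\qed

\subsection{Trigonometric curves}

\begin{cor}
Two disjoint closed curves in $\R^3$, parameterized by trigonometric
polynomials of degrees at most $m$ and $n$, have $|\lk|\le mn$. This bound
is sharp.
\end{cor}

\begin{proof}
A trigonometric curve of degree at most $m$ is given by four real binary
forms of degree $2m$, the first of which has no real zero. A small generic
change of the forms gives a rational link of degree $2m$ in $\R^3$, and
does not change the linking number. So Theorem~\ref{thmlink} applies. Two
linked round circles, traversed $m$ and $n$ times, give equality.
\end{proof}

\section{Examples}

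In this section we construct the links for which the inequalities are
equalities.

\subsection{Torus links on a hyperboloid}\label{exhyp}
Let $d\ge3$ and $1\le k\le\frac12d$, and put $a=d-k$. Identify the
complexified hyperboloid with $\C P^1\times\C P^1$ so that conjugation is
$(y,z)\mapsto(1/\bar y,1/\bar z)$. The curve $y^a=z^k$ is real, and its
real part is a smooth curve which covers the circle $|z|=1$ with degree
$a$. For generic $\mu$ with $|\mu|=1$, the real plane section $z=\mu y$
meets it with multiplicity $k$ at each of the non-real points $(0,0)$ and
$(\infty,\infty)$.

Let $X$ be a nearby nonsingular real curve of the same bidegree. It is
non-planar, has degree $d$ and genus $(a-1)(k-1)$, and meets this plane in
at least $2k$ non-real points. Its real part still covers the circle
$|z|=1$ with degree $a$. Orient $\R X$ by this covering.

\begin{clm}
Equality holds in \eqref{eqmain} for $X$.
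\end{clm}

\begin{proof}
Here $h=\binom a2+\binom k2$. The line $\Lambda=\{z=1\}$ meets $X$ in $a$
distinct real points. Let $s,t,t'$ be three of them. Since they are
collinear, the first factor of \eqref{eqF} vanishes at $(s,t;q,t')$ for all
$q$. Hence $F(s,t;q,t')=0$ for generic $q$, and so for all $q$. Thus the
$\binom a2$ functionals given by the pairs on $\Lambda$ are mutually
orthogonal.

In real coordinates the hyperboloid consists of the tensors
$\xi\otimes\eta$ with $\xi,\eta\in\R^2$. Let $\eta_0,\eta_1$ be a basis of
$\R^2$ such that $\Lambda$ is given by $\eta=\eta_0$. At a point $s$ of
$\Lambda\cap X$,
$$
v(s)=\xi_s\otimes\eta_0,\qquad
v'(s)=\xi_s'\otimes\eta_0+\kappa_s\,\xi_s\otimes\eta_1 .
$$
By the choice of orientation, all the numbers $\kappa_s$ have the same
sign. Up to a fixed non-zero constant,
$G(\{s,t\})=\kappa_s\kappa_t\det(\xi_s,\xi_t)^2$. By Lemma~\ref{lmaB}(b),
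$B$ is therefore definite on a subspace of dimension $\binom a2$. Hence
$$
|w(X)|\ge2\binom a2-h=h-k(k-1).
$$
The reverse inequality is \eqref{eqmain}.
\end{proof}

\subsection{Smoothed chains of circles}\label{excircles}
We use the gluing of ellipses as in \cite{DG}, but with round circles in
$S^3$ and allowing double contacts. Let $m\ge2$ and $0\le g\le m-1$.

\begin{clm}
There is a link $X$ in $S^3$ of degree $2m$ and genus $g$ with
$|w(X)|=(m-1)^2-g$.
\end{clm}

By Lemma~\ref{lmastereo}, its stereographic projection is a non-planar link
in $\R^3$ with the same invariants. So the claim completes the proof of
Theorem~\ref{thmaffine}.

\begin{proof}
Identify $\R^4$ with $\C^2$. For $1\le j\le m$, let $C_j$ be the great
circle in the plane
$$
\{(\zeta,\;j\zeta+b_j\bar\zeta):\zeta\in\C\},
$$
oriented by $\zeta$, where $b_j=0$ for even $j$ and $b_j=1$ for odd $j$.
The real linear map $\zeta\mapsto(j-i)\zeta+(b_j-b_i)\bar\zeta$ has rank
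one if $j-i=1$, and positive determinant if $j-i\ge2$. So consecutive
circles meet in two real points, with distinct tangents. Any other two have
disjoint complexifications, and all these pairs have the same linking
number $\nu=\pm1$.

Fix a generic stereographic projection followed by a generic plane
projection. The image of the union of the circles has ordinary double
points. Some come from the nodes in $S^3$, and we call the others
\emph{apparent}. None is solitary, since each conic is mapped
isomorphically. Let $w_{ij}$ be the sum of the local writhes at the real
apparent double points of $C_i\cup C_j$. Then $w_{ij}=2\nu$ for $j-i\ge2$.

Let $x$ and $x'$ be the two nodes of $C_j\cup C_{j+1}$. A small M\"obius
transformation can displace $x$ and $x'$ independently. Applied to
$C_{j+1}$, it can turn both nodes into crossings with any prescribed signs.
Since two disjoint circles have $|\lk|\le1$, we get $|w_{j,j+1}\pm2|\le2$.
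Hence $w_{j,j+1}=0$.

Put $r=m-1-g$. For each of $r$ indices $j$ in turn, apply to
$C_{j+1},\dots,C_m$ a small M\"obius transformation which fixes $x$ and
turns $x'$ into a crossing of sign $\nu$. The result is a connected nodal
curve $Y\subset Q$ with $2(m-1)-r$ nodes, all real, and arithmetic genus
$g$. It has
$$
4\binom m2-\bigl(2(m-1)-r\bigr)=(2m-1)(m-1)-g
$$
apparent double points. Their local writhes add up to
$$
2\nu\left(\binom m2-(m-1)\right)+\nu r=\nu\bigl((m-1)^2-g\bigr).
$$

It remains to smooth $Y$. On each conic, viewed as $\C P^1$, the tangent
bundle $T_Q$ restricts to $\OO(2)^3$. Each conic meets the preceding ones
in at most two points. By induction on the number of conics,
$H^1(Y,T_Q|_Y)=0$. Consequently the map from embedded to abstract
deformations of $Y$ is smooth \cite[\S 3.2]{S}, and the nodes can be
smoothed independently inside $Q$. All of this is defined over $\R$. At
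each node choose the real smoothing which respects the orientations. We
obtain a link $X$ of degree $2m$ and genus $g$.

The apparent double points of $Y$ persist, with their signs. By \eqref{eqh}
they are all the double points of the projection of $X$. So
$|w(X)|=(m-1)^2-g$.
\end{proof}

\end{document}
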